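\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Achieving Optimal Space, Locality and Read Efficiency in Searchable Encryption via Matchings and Decoy Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Searchable symmetric encryption lets a client keep a keyword index on an untrusted server and retrieve the list of documents matching a keyword. To hide the lists that were not requested, known schemes inflate the index, fragment the lists, or read far more than the answer. Whether all three overheads can be constant has been open since the work of Cash and Tessaro in 2014. With linear space and constant locality, the best known read efficiency for arbitrary indices of size $N$ is $O(\log^{\varepsilon}N)$. We reduce it to $O(1)$ in the worst case, which is optimal. The proof has three parts. First, we use a matching argument to show that lists of all lengths can share one array, provided that each length class is evenly spread. Second, we show how a single decoy read hides the spreading of long lists perfectly. Third, we spread short lists by combining a graph of high girth with random choices. Like the earlier sublogarithmic schemes, ours rewrites part of the server memory during searches. That part has size $N^{o(1)}$ and may be kept by the client instead. The scheme also supports insertions and has constant page efficiency for every page size.
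\end{abstract}

\section{Introduction}
Searchable symmetric encryption (SSE) is a standard method for storing a keyword index on a server that is not trusted with its contents~\cite{SWP,CGKO}. The index assigns to each keyword a list of document identifiers. The client encrypts the lists and later requests them one at a time. The server may learn the index size $N$, the length of each requested list, and whether a request is a repeat. It should learn nothing else.

Much of the cost of SSE comes from the memory layout. If the lists are stored back to back, their addresses reveal the lengths of lists that were never requested. If the identifiers are scattered, every list is badly fragmented. Cash and Tessaro~\cite{CT} described this conflict with three parameters: the \emph{space}, the \emph{locality} (the number of contiguous regions accessed by a search), and the \emph{read efficiency} (the amount accessed relative to the answer). A plaintext index attains $O(N)$, $O(1)$ and $O(1)$. They proved that a secure scheme cannot do so if the reads for different keywords barely overlap.

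Later schemes use overlapping reads, and the best possible trade-off has remained unknown~\cite{ANSS,ASS}. For arbitrary indices, at linear space and constant locality, the read efficiency was lowered to $\tilde O(\log N)$ by Asharov, Naor, Segev and Shahaf~\cite{ANSS}, to $O(\log^{2/3+\varepsilon}N)$ by Demertzis, Papadopoulos and Papamanthou~\cite{DPP}, and to $O(\log^{\varepsilon}N)$ by Minaud and Reichle~\cite{MR}. The last two schemes use oblivious RAM, so they write to the server while searching. We show that in this same model all three parameters can match those of a plaintext index, up to constant factors.

A related matching argument appears in the work of Li, Sima, Shomorony and Milenkovic~\cite{LSSM} on fragmentation in deduplication systems, which involves no privacy constraint. They show that the recovery sets of a nonredundant coded store must satisfy Hall's condition, and that a matching then yields an uncoded store that is just as good. In our setting, we choose the recovery sets first, and let a matching place the data. The task becomes to generate recovery sets that satisfy Hall's condition while revealing nothing. We do so with two tools: a) a spreading rule under which lists of different lengths can be treated independently; and b) a decoy read whose distribution cancels the bias that spreading creates.

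Section~\ref{sec:review} reviews the known approaches, Section~\ref{sec:model} defines the problem, and Section~\ref{sec:summary} summarizes the results. The access pattern is analyzed in Section~\ref{sec:pattern} and turned into an encryption scheme in Section~\ref{sec:store}. Sections~\ref{sec:related} and~\ref{sec:future} discuss related work and open problems.

\section{Review of Searchable Encryption Approaches}\label{sec:review}
Local SSE schemes follow two main designs~\cite{ASS}.

In \emph{pad-and-split} schemes, lengths are rounded to powers of two and each length gets its own table. The number of lists of each length is secret, so every table must be able to hold the whole index. Constant locality and read efficiency then cost $\Theta(N\log N)$ space.

In \emph{allocation} schemes, all lists share one array. Each list is stored within a few intervals chosen at random, independently of the other lists. The space is linear, but the intervals must be long enough to make an overflow negligibly unlikely. Long lists are the obstacle, since there are too few of them for the loads to concentrate. The schemes of~\cite{DPP,MR} handle them with the help of oblivious RAM~\cite{GO}, whose overhead enters the read efficiency.

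Our scheme also uses one shared array. However, the intervals read for a long list depend on the intervals that the server has already seen. This dependence rules out overflow among long lists altogether.

\section{Problem Formulation}\label{sec:model}
\underline{Database model.} Let $\lambda$ be the security parameter and $N=2^h$ a public size bound, with $\lambda\le N\le\mathrm{poly}(\lambda)$. Logarithms are in base $2$. A database maps each keyword $w$ to a list $\DB(w)$ of $\ell(w)\ge0$ identifiers, where $\sum_w\ell(w)\le N$. A nonempty list has \emph{level} $i\in\{0,\ldots,h\}$ if
\[
N/2^{i+1}<\ell(w)\le N/2^{i}.
\]
If $n_i$ denotes the number of lists of level $i$, then
\begin{equation}\label{eq:mass}
\sum_i n_i2^{-i}<2,\quad\text{and hence}\quad n_i<2^{i+1}.
\end{equation}

\underline{Storage model.} The server memory is a linear array of words. As usual, a keyword, an identifier, a key, and an encryption of $O(1)$ words each occupy $O(1)$ words. A setup algorithm, running in expected polynomial time, produces the client's keys and the initial memory. A search for $w$ is a protocol in which the client reads and possibly writes server memory. It must return $\DB(w)$ except with negligible probability.

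\underline{Security model.} We use the standard adaptive notion~\cite{CGKO}, with a server that follows the protocol. An efficient adversary chooses a database and then chooses searches adaptively, seeing the entire view of the server. A scheme is \emph{secure} if an efficient simulator can produce a computationally indistinguishable view from the following leakage alone: the bound $N$ and, for each search, the length $\ell(w)$ and the set of earlier searches for the same keyword.

\underline{Efficiency metrics.} The \emph{space} is the number of words on the server. The \emph{locality} of a search is the number of maximal intervals formed by the words it reads or writes. Its \emph{read efficiency} is the number of words it reads or writes, divided by $\max\{1,\ell(w)\}$. These two quantities play the roles of the jump and stretch metrics of~\cite{LSSM}. Our bounds on them hold for every search, with no amortization.

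\section{Summary of Results}\label{sec:summary}
For the access pattern, we prove the following.
\begin{enumerate}
\item Lemma~\ref{lem:place} shows that all lists fit in an array of $134N$ cells if each level $i$ is evenly spread at a resolution determined by $n_i$.
\item Theorem~\ref{thm:long} shows that such a spread can be hidden perfectly by reading two intervals per search. It requires a log of earlier searches, so we use it for long lists.
\item Theorem~\ref{thm:short} gives the spread for short lists, with four intervals per search and no log.
\end{enumerate}
For the encrypted store, we obtain the following, assuming only that pseudorandom functions exist.
\begin{enumerate}
\item Theorem~\ref{thm:main}, our main result, gives space $O(N)$, locality $O(1)$ and read efficiency $O(1)$ for all databases. Table~\ref{tab} compares it with earlier work.
\item Corollaries~\ref{cor:dyn} and~\ref{cor:page} add insertions and constant page efficiency.
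\end{enumerate}

\begin{table}[h]
\caption{Schemes with linear space and constant locality}\label{tab}
\centering\footnotesize
\begin{tabular}{lll}
\hline
Scheme & Read efficiency & Longest list\\
\hline
\cite{ANSS} & $\tilde O(\log N)$ & any\\
\cite{ANSS} & $\tilde O(\log\log N)$ & $N^{1-1/\log\log N}$\\
\cite{ASS} & $\tilde O(\log\log\log N)$ & $N^{1-1/\log\log\log N}$\\
\cite{DPP}$^*$ & $O(\log^{2/3+\varepsilon}N)$ & any\\
\cite{MR}$^*$ & $O(\log^{\varepsilon}N)$ & any\\
\cite{MR}$^\dagger$ & $\tilde O(\log\log N)$ & $N^{1-1/\log\log N}$\\
This work$^{*\dagger}$ & $O(1)$ & any\\
\hline
\multicolumn{3}{l}{$^*$Searches modify state. \quad $^\dagger$Supports insertions.}
\end{tabular}
\end{table}

\section{The Access Pattern: Results}\label{sec:pattern}
This section involves no cryptography. Put
\[
g=\lceil\log h\rceil,\qquad i_0=(g+3)(4g+1)+g.
\]
Since $i_0=O(\log^2h)$, we may assume that $N$ is large enough that $i_0\le h/2$. Levels $i\le i_0$, and their lists, are called \emph{long}. The others are called \emph{short}.

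\subsection{Coding Versus Plain Placement}
The first lemma adapts the argument of~\cite[Theorem~5.3]{LSSM} to prescribed recovery sets.

\begin{lemma}\label{lem:hall}
Suppose that a cell stores one symbol from an alphabet $\Sigma$ with $|\Sigma|\ge2$, that list $w$ is an arbitrary string in $\Sigma^{\ell(w)}$, and that a set of cells $R(w)$ is prescribed for it. The following are equivalent.
\begin{enumerate}
\item Under some encoding, linear or not, every list $w$ can be recovered from the cells in $R(w)$.
\item For every set $Y$ of lists, $\left|\bigcup_{w\in Y}R(w)\right|\ge\sum_{w\in Y}\ell(w)$.
\item The symbols can be assigned to distinct cells so that those of $w$ lie in $R(w)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Under 1), the cells in $\bigcup_{w\in Y}R(w)$ determine all symbols of the lists in $Y$, so counting gives 2). Next, join each symbol position of $w$ to every cell of $R(w)$. Then 2) implies Hall's condition~\cite{Hall}, and a matching gives 3). Finally, 3) trivially implies 1).
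\end{IEEEproof}

We use a \emph{data array} of $134N$ cells. For a binary string $p$ of length $k\le h$, the \emph{window} $W(p)$ is an interval of $134N/2^k$ cells. The window of the empty string is the whole array, and $W(p0)$, $W(p1)$ are the two halves of $W(p)$. Any two windows are nested or disjoint.

An \emph{address} of level $i$ is an element of $X_i=\{0,1\}^{i+5}$. Its window is that of its first $i$ bits, and has fewer than $268\,\ell(w)$ cells for every list $w$ of level $i$. A \emph{bucket of depth $r$} is the set of addresses with a given prefix of length $r$.

\begin{example}
Suppose that each list reads $L$ independent uniform windows of its level. Take $135$ lists of length $N/2^8$. With probability $2^{-8(135L-1)}$, which does not depend on $N$, all of their choices coincide. Condition 2) then fails, and by Lemma~\ref{lem:hall} no code can help.
\end{example}

The next lemma gives a sufficient condition that can be enforced on each level separately.

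\begin{lemma}\label{lem:place}
Suppose that each list has an address of its level. Suppose that each nonempty level $i$ has an integer $0\le r_i\le i+5$ such that
\begin{enumerate}
\item each bucket of depth $r_i$ contains the addresses of at most two lists of level $i$, and
\item $2^{r_i}\le32n_i$ if $i$ is long, and $2^{r_i}\le32n_i+2^{i-g}$ if $i$ is short.
\end{enumerate}
Then the identifiers can be placed in distinct cells, in polynomial time, with each list inside the window of its address.
\end{lemma}
\begin{IEEEproof}
There are at most $h\le 2^g$ short levels. By~\eqref{eq:mass}, summing over the nonempty levels gives
\[
\sum_i2^{r_i-i}\le64+h2^{-g}\le65.
\]
Fix a string $p$ of length $k\le h$. A list has its window inside $W(p)$ exactly when its level is some $i\ge k$ and its address begins with $p$. Such addresses meet $\max\{1,2^{r_i-k}\}$ buckets of depth $r_i$. The total length of these lists is therefore at most
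\[
\sum_{i\ge k}2\left(1+2^{r_i-k}\right)\frac{N}{2^{i}}\le\frac{2N}{2^k}(2+65)=|W(p)|.
\]
For any set $Y$ of lists, the union of their windows is the disjoint union of the maximal ones. Adding the above inequality over these maximal windows gives condition 2) of Lemma~\ref{lem:hall}. The placement is then a bipartite matching.
\end{IEEEproof}

The difficulty is that $r_i$ depends on $n_i$, which is secret.

\subsection{Long Lists with Decoy Reads}\label{sec:long}
Consider one level with $n\ge1$ lists, and define
\[
\rho(t)=\lceil\log 4t\rceil,\qquad r=\rho(n).
\]
Let $X=\{0,1\}^d$ with $d\ge r$. We draw the addresses of the lists uniformly among all assignments that put them in distinct buckets of depth $r$.

For level $i$ we take $X=X_i$ and $r_i=\rho(n_i)$. Then $r_i\le i+3$ by~\eqref{eq:mass}, and $2^{r_i}<8n_i$, so both conditions of Lemma~\ref{lem:place} hold. The following example shows why the addresses cannot be revealed, and how to conceal them.

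\begin{example}
Let $d=4$, write $X=\{0,\ldots,15\}$, and suppose that the first requested list has address $0$. If $n=2$, then $r=3$ and the second list is never at address $1$. If $n=4$, then $r=4$ and it is there with probability $1/15$. So the second address leaks information about $n$.

Instead, read one address $u\in\{0,1\}$ and one address $v\in\{2,\ldots,15\}$. For $n=2$, let $v$ be the true address and $u$ a uniform decoy. For $n=4$, if the true address is $1$, let $u=1$ and let $v$ be a uniform decoy. Otherwise let $v$ be the true address, and let the decoy $u$ be $0$ with probability $15/28$ and $1$ with probability $13/28$. For both values of $n$, each of the $28$ pairs has probability $1/28$.
\end{example}

In general, let $w_1,w_2,\ldots$ be the distinct requested lists, in order, and let $x_t$ be the address of $w_t$. Algorithm~\ref{alg} outputs a pair $(u_t,v_t)$ that contains $x_t$. It uses two subsets of $X$:
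\begin{itemize}
\item the \emph{secret} set $F_t$, the union of the buckets of depth $r$ that contain $x_1,\ldots,x_{t-1}$;
\item the \emph{public} set $U_t$, the union of the buckets of depth $\rho(t)$ that contain $u_1,v_1,\ldots,u_{t-1},v_{t-1}$.
\end{itemize}

\begin{algorithm}
\caption{Choosing the addresses read for $w_t$}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $n$, $x_t$, and $(x_s,u_s,v_s)$ for all $s<t$.
\STATE If $t=1$, return $(x_1,x_1)$.
\STATE Put $a=|X\setminus F_t|$, $b=|U_t|$ and $c=|X\setminus U_t|$.
\STATE If $x_t\in U_t$, draw $v$ uniformly from $X\setminus U_t$ and return $(x_t,v)$.
\STATE Otherwise, return $(u,x_t)$, where $u\in U_t$ is drawn from
\[
\psi(y)=\frac1c\left(\frac ab-\ind\{y\notin F_t\}\right).
\]
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:long}
Algorithm~\ref{alg} is well defined. Suppose that each $w_t$ is chosen as a function of the earlier outputs and of independent outside randomness. Conditionally on that randomness, $u_1=v_1$ is uniform on $X$. Conditionally also on the earlier outputs, $(u_t,v_t)$ is uniform on $U_t\times(X\setminus U_t)$ for every $t\ge2$. In particular, the outputs can be generated exactly without knowing $n$.
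\end{theorem}
\begin{IEEEproof}
The case $t=1$ is immediate, so let $2\le t\le n$.

We first check that $\psi$ is a distribution. We have $\rho(t)\le r$, and $x_s\in\{u_s,v_s\}$ for all $s<t$. Hence $F_t\subseteq U_t$. The set $U_t$ consists of at least one and at most $2(t-1)$ buckets, each of size at most $|X|/(4t)$. It follows that
\[
0<b<|X|/2<c\le a,
\]
so $\psi\ge0$. Moreover,
\[
\sum_{y\in U_t}\psi(y)=\frac{a-(b-|F_t|)}{c}=\frac{|X|-b}{c}=1.
\]

Next, let $H$ consist of the outside randomness, the lists $w_1,\ldots,w_t$, and the triples $(x_s,u_s,v_s)$ for $s<t$. Fix a value of $H$ and consider its probability given the full assignment of addresses. This probability is zero unless each $w_s$ with $s<t$ has address $x_s$. Among the assignments with that property it is constant, because the algorithm never looks at the address of an unrequested list. So, given $H$, the remaining addresses are uniform subject to lying in distinct buckets of depth $r$ outside $F_t$. These buckets have equal size, and by symmetry $x_t$ is uniform on $X\setminus F_t$.

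Finally, fix $y\in U_t$ and $z\in X\setminus U_t$, and note that $z\notin F_t$. The output $(y,z)$ arises either from $x_t=y$ with decoy $z$, or from $x_t=z$ with decoy $y$. Therefore
\begin{align*}
\Pr[(u_t,v_t)=(y,z)\mid H]
&=\frac{\ind\{y\notin F_t\}}{a}\cdot\frac1c+\frac1a\,\psi(y)\\
&=\frac1{bc}.
\end{align*}
This value depends on $H$ only through $U_t$, which is a function of the earlier outputs. Averaging over $x_1,\ldots,x_{t-1}$ completes the proof.
\end{IEEEproof}

\subsection{Short Lists without a Log}\label{sec:short}
Algorithm~\ref{alg} consults up to $2^{i+1}$ earlier searches, which is too many when the list is short. For a short level $i$, we instead give each list four \emph{candidate} addresses once and for all. Two of them come from a fixed graph.

\begin{lemma}\label{lem:graph}
For $i_0<i\le h$, one can construct in deterministic time $\mathrm{poly}(N)$ a graph $\Gamma_i$ on the vertex set $\{0,1\}^{i-g}$, with $2^{i+1}$ edges, in which any $k\le h^2$ edges have at least $k/2$ distinct endpoints.
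\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Assign the $n_i<2^{i+1}$ lists to edges of $\Gamma_i$ by a uniformly random injection. The first two candidates of a list are the endpoints of its edge, in lexicographic order, padded with zeros to length $i+5$. The other two are independent uniform elements of $X_i$. Put
\[
r_i=\max\{i-g,\ \lceil\log16n_i\rceil\}.
\]
Then $r_i\le i+5$ by~\eqref{eq:mass}, and condition 2) of Lemma~\ref{lem:place} holds.

\begin{theorem}\label{thm:short}
The candidates of adaptively requested lists can be generated exactly without knowing $n_i$. With probability at least $1-2^{-h^2}$, each list can be given one of its candidates as its address so that every bucket of depth $r_i$ receives at most two lists.
\end{theorem}
\begin{IEEEproof}
Given the earlier requests and their candidates, a newly requested list has a uniform unused edge and two fresh uniform addresses. This proves the first claim.

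For the second, apply Hall's theorem to two copies of each bucket. It suffices that the candidates of any $k$ lists meet at least $k/2$ buckets. For $k\le h^2$ this follows from Lemma~\ref{lem:graph}, since $r_i\ge i-g$ puts distinct endpoints in distinct buckets.

Now let $h^2<k\le n_i$, and let $m=2^{r_i}\ge16n_i$ be the number of buckets. If the condition fails for some $k$ lists, then their $2k$ uniform candidates all lie in some set of $k$ buckets. This has probability at most
\[
\binom{n_i}{k}\binom{m}{k}\left(\frac km\right)^{2k}\le\left(\frac{e^2n_i}{m}\right)^k\le2^{-k}.
\]
The sum over $k>h^2$ is at most $2^{-h^2}$.
\end{IEEEproof}

\section{The Encrypted Store: Results}\label{sec:store}
\subsection{Searching with Constant Overheads}
\begin{theorem}\label{thm:main}
If pseudorandom functions exist, there is a secure SSE scheme for all databases of size at most $N$ with space $O(N)$, locality $O(1)$ and read efficiency $O(1)$. A search takes at most three rounds, and the client keeps $O(1)$ words between searches.

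Only $2^{O((\log\log N)^2)}$ words of the server memory are ever modified. If the client keeps these words instead, the server memory is read-only.
\end{theorem}

Before the proof we describe the scheme. The client holds independent keys for a pseudorandom function $f$ with $\lambda$-bit outputs and for an encryption scheme secure against chosen-plaintext attacks. We use the static dictionary of~\cite{FKS}, which stores $N$ entries in $O(N)$ words and answers every lookup with $O(1)$ probes. Plaintexts of the same kind are padded to a common length.

\textbf{Setup.} Draw the addresses of each long level as in Section~\ref{sec:long}. For each short level, draw candidates as in Section~\ref{sec:short} until the choice in Theorem~\ref{thm:short} exists, and find it by matching. Place the identifiers using Lemma~\ref{lem:place}. The server receives three structures.
\begin{enumerate}
\item \emph{The data array.} The cell assigned to the $j$th identifier of $w$ holds an encryption of $w$, $j$ and that identifier. Every other cell holds an encrypted dummy.
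\item \emph{A dictionary with exactly $N$ entries.} For each nonempty list $w$, the label $f(w)$ points to an encrypted record. The record contains the level $i$, together with the four candidates if $i$ is short, or the address and $n_i$ if $i$ is long. The remaining entries have uniform labels and encrypted dummy records. The entries are sorted by label before the dictionary is built.
\item \emph{A log for each long level $i$.} This is a contiguous array of $2^{i+1}$ encrypted slots, initially dummies. Slot $t$ will hold $(w_t,x_t,u_t,v_t)$.
\end{enumerate}

\textbf{Search for $w$.} The client looks up $f(w)$. If the label is absent, it returns the empty list. Otherwise it decrypts the record.

If the level is short, the client reads the windows of the four candidates, in order.

If the level is long, the client reads the whole log of that level. If $w$ appears there, it reuses the recorded pair. Otherwise it runs Algorithm~\ref{alg} and fills the next slot. In both cases it re-encrypts the whole log, writes it back, and reads the windows of $u_t$ and $v_t$, in this order.

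Finally, the client decrypts the windows and returns the identifiers tagged with $w$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} One of the windows read is the window of the address of $w$, and it contains the whole list. An error requires a collision of labels, which has negligible probability.

\emph{Cost.} The data array and the dictionary take $O(N)$ words. The logs take $O(2^{i_0})=2^{O((\log\log N)^2)}$ words and are the only part that changes. A search makes $O(1)$ dictionary probes and reads at most four windows of $O(\ell(w))$ words each. For a long level it also reads and writes one log. Since $i\le i_0\le h/2$, that log has
\[
2^{i+1}\le2N/2^i<4\,\ell(w)
\]
slots. So the locality and the read efficiency are $O(1)$. The three rounds access the dictionary, the log, and then the log and the windows.

\emph{Security.} We make four changes to the real experiment.

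First, replace $f$ by a random function. This is indistinguishable by pseudorandomness, and we may then ignore the negligible event that labels collide.

Second, replace every ciphertext, including each rewritten log, by an encryption of zeros of the same length. The experiment keeps the plaintexts and uses them to run the client. The server returns exactly what was stored, so the reduction never needs to decrypt, and chosen-plaintext security applies. The view now depends on the addresses and candidates only through the windows read.

Third, draw the candidates of each short level only once, and omit the placement, which no longer affects the view. By Theorem~\ref{thm:short}, this changes the view by statistical distance at most $h2^{-h^2}$. That is negligible because $N\ge\lambda$.

Fourth, make all random choices exact. An implementation with fair coins approximates each of them to within $2^{-\lambda}$, so this change is also negligible.

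The resulting view can be generated from the leakage. The simulator builds a dictionary on $N$ uniform labels and fills all three structures with encryptions of zeros. For a repeated keyword, it repeats the label and the windows. For a new keyword with an empty list, it sends a fresh uniform label. For a new keyword of level $i$, it sends a uniformly chosen dictionary label that it has not sent before, and it generates the windows as in Theorem~\ref{thm:long} or Theorem~\ref{thm:short}. Whenever the level is long, it also rewrites that log with fresh encryptions of zeros.

The labels have the correct distribution because the dictionary is built from the sorted entries. The random choices of different levels are independent of each other and of the labels. Hence, for each level, everything else in the experiment counts as outside randomness, and the two theorems show that the windows have the correct distribution.
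\end{IEEEproof}

\subsection{Insertions and Pages}
An \emph{insertion} appends an identifier to a list. As in~\cite{MR}, the server may learn the type of each operation and which operations concern the same keyword. An insertion leaks nothing further.

\begin{corollary}\label{cor:dyn}
The scheme can support up to $N$ insertions while keeping space $O(N)$, search locality $O(1)$ and search read efficiency $O(1)$. An insertion accesses $O(1)$ words and performs $O(1)$ operations on a dynamic dictionary.
\end{corollary}
\begin{IEEEproof}
Let $f'$ be a pseudorandom function with an independent key. To insert, the client sends $f'(w)$ and the encrypted identifier. The server appends the ciphertext to a growing array, which it finds under $f'(w)$ in a dynamic dictionary. The dictionary of~\cite{DKM} has linear space, constant worst-case lookups, and constant expected amortized updates.

The arrays grow by incremental doubling. After $m$ insertions for $w$, with $2^{k-1}<m\le2^k$, an array of capacity $2^k$ holds all $m$ items, and an array of capacity $2^{k+1}$ holds the first $2m-2^k$ items. Maintaining this takes one write and at most two copies per insertion. All arrays ever allocated for $w$ have total capacity below $8m$.

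A search runs the protocol of Theorem~\ref{thm:main} on the initial database and also reads these $m$ items, which form one interval. The cost bounds follow.

The added structure depends only on the labels $f'(w)$, the ciphertexts and the server's coins. It can therefore be simulated with uniform labels and encryptions of zeros. At a search, the simulator obtains the initial length of the list by subtracting the known number of insertions from its current length, and proceeds as before.
\end{IEEEproof}

Suppose next that memory is divided into pages of $p$ words. The \emph{page efficiency} of a search is the number of pages it accesses, divided by $\max\{1,\lceil\ell(w)/p\rceil\}$.

\begin{corollary}\label{cor:page}
Searches in both schemes have page efficiency $O(1)$ for all $p$ simultaneously, with $O(1)$ words of client storage.
\end{corollary}
\begin{IEEEproof}
As observed in~\cite{BBF}, $L$ intervals of total length $T$ meet at most $T/p+2L$ pages. Here $L=O(1)$ and $T=O(\ell(w)+1)$.
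\end{IEEEproof}

\section{Related Works}\label{sec:related}
The closest constructions are those of~\cite{DPP,MR}, which also modify server memory during searches. They use oblivious RAM to hide which stored block is accessed. Algorithm~\ref{alg} hides much less, namely which of two addresses is the true one, and it never moves an identifier. This is why its overhead is constant. For paged memory, the scheme of~\cite{BBF} has constant page efficiency but keeps $\omega(\log\lambda)$ pages at the client. The schemes of~\cite{MR} keep $O(1)$ words, with page efficiency $\tilde O(\log\log N)$ in the dynamic case. Corollary~\ref{cor:page} removes both losses for searches.

Theorem~\ref{thm:main} is consistent with the known lower bounds. The bound of~\cite{CT} is sometimes summarized as saying that the three optimal parameters cannot coexist, but it assumes that reads have little overlap. Our windows for different keywords can coincide or be nested. The bounds of~\cite{ASS} concern pad-and-split schemes and schemes whose possible locations are independent across lists, in both cases without writes. Our scheme belongs to neither class. We make no claim about schemes that must handle lists of every length with no mutable state at all.

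Several tools are taken from earlier work. Lemma~\ref{lem:hall} follows~\cite{LSSM}. Rounded lengths, aligned intervals, and the passage from an allocation to an encrypted index follow~\cite{ANSS}. Flow-based placement for SSE appears in~\cite{DPP,BBF}, and dummy accesses go back to~\cite{GO}. The union bound in Theorem~\ref{thm:short} is the usual one for multiple-choice cuckoo hashing~\cite{FPSS}. Treating small and large sets by separate graphs to obtain negligible error is an idea of Applebaum and Kachlon~\cite{AK}. The graph in the Appendix is a greedy construction in the style of Erd\H{o}s and Sachs~\cite{ES}. To our knowledge, the level-by-level spreading of Lemma~\ref{lem:place} and the decoy rule of Theorem~\ref{thm:long} are new.

\section{Future Work}\label{sec:future}
The following questions are not answered here.
\begin{enumerate}
\item \emph{Make the constants practical.} Our result is asymptotic. In particular, the assumption $i_0\le h/2$ holds only for very large $N$.
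\item \emph{Shrink the mutable state.} We do not know whether $O(1)$ words at the client suffice when the server is read-only.
\item \emph{Support deletions and forward privacy.} Corollary~\ref{cor:dyn} covers only insertions, and it reveals which of them share a keyword.
\item \emph{Allow lists to share content.} It would be interesting to obtain the same guarantees for deduplicated files as in~\cite{LSSM}, where one chunk may belong to many lists.
\end{enumerate}

\section{Appendix}
\subsection{Proof for Lemma~\ref{lem:graph}}
Let $q=2^{i-g}$ be the number of vertices, and let $\Delta=2^{g+3}$. We add edges one at a time, keeping all degrees at most $\Delta$ and all cycles longer than $4g+1$.

Suppose that fewer than $2^{i+1}$ edges are present. The degrees then sum to less than $2^{i+2}=q\Delta/2$, so more than $q/2$ vertices have degree below $\Delta$. Take the first such vertex $y$. Since $i\ge i_0+1$, the number of vertices within distance $4g$ of $y$ is less than
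\[
\Delta^{4g+1}=2^{(g+3)(4g+1)}\le2^{i-g-1}=q/2.
\]
Hence some vertex of degree below $\Delta$ is at distance more than $4g$ from $y$. Join $y$ to the first such vertex. This preserves both properties, so the process reaches $2^{i+1}$ edges. It takes time $\mathrm{poly}(N)$.

Now suppose that some $k$ edges have fewer than $k/2$ endpoints. In the subgraph that they form, repeatedly delete a vertex of degree at most two. Each deletion removes at most two edges, so some edges survive. The remaining subgraph has minimum degree at least three.

In this subgraph, the paths of length $2g$ from a fixed vertex have distinct ends, since no cycle has length at most $4g$. There are at least $2^{2g}\ge h^2$ such paths. Thus the $k$ edges have at least $h^2$ endpoints, and so $k>2h^2$. This proves the lemma.

\begin{thebibliography}{99}
\bibitem{SWP} D. X. Song, D. Wagner and A. Perrig, ``Practical techniques for searches on encrypted data,'' in \emph{IEEE Symp. Security and Privacy}, 2000.
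\bibitem{CGKO} R. Curtmola, J. Garay, S. Kamara and R. Ostrovsky, ``Searchable symmetric encryption: Improved definitions and efficient constructions,'' in \emph{ACM CCS}, 2006.
\bibitem{CT} D. Cash and S. Tessaro, ``The locality of searchable symmetric encryption,'' in \emph{EUROCRYPT}, 2014.
\bibitem{ANSS} G. Asharov, M. Naor, G. Segev and I. Shahaf, ``Searchable symmetric encryption: Optimal locality in linear space via two-dimensional balanced allocations,'' in \emph{STOC}, 2016.
\bibitem{ASS} G. Asharov, G. Segev and I. Shahaf, ``Tight tradeoffs in searchable symmetric encryption,'' in \emph{CRYPTO}, 2018; \emph{J. Cryptology}, 2021.
\bibitem{DPP} I. Demertzis, D. Papadopoulos and C. Papamanthou, ``Searchable encryption with optimal locality: Achieving sublogarithmic read efficiency,'' in \emph{CRYPTO}, 2018.
\bibitem{MR} B. Minaud and M. Reichle, ``Dynamic local searchable symmetric encryption,'' in \emph{CRYPTO}, 2022; arXiv:2201.05006.
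\bibitem{LSSM} Y.-H. Li, J. Sima, I. Shomorony and O. Milenkovic, ``Reducing data fragmentation in data deduplication systems via partial repetition and coding,'' arXiv:2411.01407, 2024.
\bibitem{GO} O. Goldreich and R. Ostrovsky, ``Software protection and simulation on oblivious RAMs,'' \emph{J. ACM}, vol.~43, 1996.
\bibitem{Hall} P. Hall, ``On representatives of subsets,'' \emph{J. London Math. Soc.}, vol.~10, 1935.
\bibitem{FKS} M. L. Fredman, J. Koml\'os and E. Szemer\'edi, ``Storing a sparse table with $O(1)$ worst case access time,'' \emph{J. ACM}, vol.~31, 1984.
\bibitem{DKM} M. Dietzfelbinger, A. Karlin, K. Mehlhorn, F. Meyer auf der Heide, H. Rohnert and R. E. Tarjan, ``Dynamic perfect hashing: Upper and lower bounds,'' \emph{SIAM J. Comput.}, vol.~23, 1994.
\bibitem{BBF} A. Bossuat, R. Bost, P.-A. Fouque, B. Minaud and M. Reichle, ``SSE and SSD: Page-efficient searchable symmetric encryption,'' in \emph{CRYPTO}, 2021.
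\bibitem{FPSS} D. Fotakis, R. Pagh, P. Sanders and P. Spirakis, ``Space efficient hash tables with worst case constant access time,'' \emph{Theory Comput. Syst.}, vol.~38, 2005.
\bibitem{AK} B. Applebaum and E. Kachlon, ``Sampling graphs without forbidden subgraphs and unbalanced expanders with negligible error,'' in \emph{FOCS}, 2019.
\bibitem{ES} P. Erd\H{o}s and H. Sachs, ``Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl,'' \emph{Wiss. Z. Univ. Halle, Math.-Nat.}, vol.~12, 1963.
\end{thebibliography}
\end{document}
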